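\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Short Proofs of Four Theorems on Angle Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Dupuy, Kedlaya, and Zureick-Brown on abelian varieties over finite fields. Their three results on the angle rank are read off from the group generated by the Frobenius eigenvalues, without Newton hyperplanes. Their effective version of a theorem of Zarhin follows from the pigeonhole principle and Cramer's rule, with a better constant and no simplicity hypothesis.
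\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $\FF_q$ of characteristic $p$ and an abelian variety $A$ over $\FF_q$ of dimension $g\geq 1$, absolutely simple unless we say otherwise. Write $\alpha_1,\dots,\alpha_{2g}$ for the roots of the characteristic polynomial $P$ of Frobenius, numbered so that $\alpha_i\alpha_{i+g}=q$. Let $L$ be the field they generate and put $G=\Gal(L/\QQ)$. By a \emph{relation} we mean a vector $e\in\ZZ^{2g}$ such that
\[
\alpha_1^{e_1}\cdots\alpha_{2g}^{e_{2g}}=\zeta q^d
\]
for a root of unity $\zeta$ and an integer $d$. The \emph{weight} of an integer vector $e$ is $\|e\|=\sum_i|e_i|$.

\begin{definition}
Let $\Gamma\subset L^\times$ be the group generated by the $\alpha_i$. The \emph{angle rank} of $A$ is $\delta=\rank\Gamma-1$. It is \emph{maximal} if $\delta=g$.
\end{definition}

Maximal angle rank implies the Tate conjecture for every power of $A$ (Lemma~\ref{L:tate}), and the work of Tankeev \cite{Tankeev} and Lenstra--Zarhin \cite{LZ} gives conditions under which $\delta$ is maximal or nearly so. Dupuy, Kedlaya, and Zureick-Brown extended these results and made effective a finiteness theorem of Zarhin \cite{Zarhin}. Their paper has four main theorems \cite[Theorems 1.5--1.8]{DKZB}, and we reprove all of them.

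Our basic object is the rational representation
\[
W=(\Gamma/q^{\ZZ})\otimes\QQ
\]
of $G$, whose dimension is $\delta$ by definition. In \cite{DKZB} every proof passes instead through the Newton hyperplane representation, a space of vectors of $p$-adic valuations which is shown to be dual to $W$ by means of Kronecker's theorem. The first three theorems turn out not to need this step.

\begin{theorem}[Generalized Lenstra--Zarhin]\label{T:LZ}
Assume that $1/2$ occurs exactly twice among the Newton slopes of $A$, and that the remaining slopes have odd denominators. Then $\delta=g$ for $g$ even, and $\delta\geq g-1$ for $g$ odd.
\end{theorem}

For the next two statements we assume, as in \cite[\S2.2]{DKZB}, that $A$ is not supersingular and that the $\alpha_i$ are distinct; see Remark~\ref{R:repeated} for repeated eigenvalues. The action of $G$ on the pairs $\{\alpha_i,\alpha_{i+g}\}$ has image $\Gbar\subset S_g$, and its kernel $C$ is the \emph{code} of $A$. Recording which pairs an element of $C$ flips identifies it with a function $\{1,\dots,g\}\to\FF_2$, called a \emph{codeword}. Two indices lie in the same \emph{level set} if no codeword distinguishes them. The code is \emph{nontrivial} if $\dim_{\FF_2}C\geq2$.

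\begin{theorem}[Generalized Tankeev]\label{T:tankeev}
If there are $m$ level sets and $g/m$ is a prime number, then $\delta\in\{m,g-m,g\}$.
\end{theorem}

\begin{theorem}\label{T:primitive}
If $\Gbar$ is primitive and $C$ is nontrivial, then $\delta=g$. Consequently every power of $A$ satisfies the Tate conjecture.
\end{theorem}

Our proofs of these two results use no valuations. The point is that the level sets index the eigenspaces of $C$ on $W$. This replaces the argument with vectors of minimal support in \cite[\S3.3]{DKZB}.

The largest saving is in the last theorem. The proof in \cite[\S3.5]{DKZB} quotes its essential estimate from Storjohann's work on algorithms for matrix normal forms \cite[Proposition~6.6]{Storjohann}. We replace that estimate with Lemma~\ref{L:lattice}, which is proved from scratch in two paragraphs.

\begin{theorem}[Effective Zarhin]\label{T:zarhin}
Let $A$ be an abelian variety over $\FF_q$, not necessarily simple, and let $N$ be the least common denominator of its Newton slopes. Then the group of relations is generated by relations of weight at most
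\[
(\delta+1)!\,N^{\delta+1}.
\]
If $A$ is absolutely simple and $g\geq2$, this is at most the bound $gN^{2\delta}\delta^{\delta+1}$ of \cite{DKZB}.
\end{theorem}

For example, for an ordinary fourfold of angle rank $3$ the bound drops from $324$ to $24$. The condition $g\geq2$ is not stated in \cite{DKZB}, but it is needed there. For an elliptic curve $gN^{2\delta}\delta^{\delta+1}$ is $0$ or $1$, whereas $(1,1)$ is a relation and every relation has even weight. Our bound gives the correct value $2$ for all elliptic curves.

Among later developments, Arango-Pi\~neros, Frengley, and Vemulapalli \cite{AFV} refine Theorem~\ref{T:tankeev} using weighted permutation representations, and the preprint \cite{OpenAI} announces the Tate conjecture for all abelian varieties over finite fields. We use neither.

\subsection*{Sources of the ideas}
Studying $\Gamma$ as a Galois module goes back at least to Serre's Frobenius tori \cite{Serre}, and the subgroup $C$ appears in Dodson's work on CM fields \cite{Dodson}. The reduction modulo $2$ in Theorem~\ref{T:LZ} comes from \cite{LZ} and \cite{DKZB}; that proof was already short, and we only apply it directly to a relation. The element of prime order in Theorem~\ref{T:tankeev} is taken from \cite{DKZB}, and is familiar from Ribet's treatment of CM types \cite{Ribet}. The passage from relations to linear equations in Theorem~\ref{T:zarhin} follows \cite{Zarhin, DKZB}. Lemma~\ref{L:lattice} combines two classical devices: Auerbach's choice of a basis of maximal determinant, and the pigeonhole argument in the quotient by a basis, used in integer programming by Gomory \cite{Gomory}. A different bound for integer kernels, based on the Steinitz lemma, can be found in \cite[\S2.4]{EHKKLO}.

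\section{Background and notation}

By Weil's theorem, the $\alpha_i$ are algebraic integers of absolute value $\sqrt q$ in every complex embedding. A \emph{valuation} will mean a valuation $v$ of $L$ above $p$, scaled so that $v(q)=1$. For each such $v$, the numbers $v(\alpha_1),\dots,v(\alpha_{2g})\in[0,1]$ are the \emph{Newton slopes}, listed with multiplicity. We call $A$ \emph{supersingular} if every $\alpha_i^2/q$ is a root of unity.

We use the following standard results of Tate \cite{Tate} on an abelian variety $B$ over $\FF_q$.
\begin{itemize}
\item If $B$ is simple, its Frobenius polynomial is a power of an irreducible polynomial.
\item If $B$ is supersingular, it is geometrically isogenous to a power of an elliptic curve.
\item Frobenius is semisimple on the $\ell$-adic cohomology group $H^1(B)$, and its $q$-eigenspace on $H^2(B)$ is spanned by divisor classes.
\end{itemize}

\subsection{Angle rank}\label{S:rank}

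We write $W$ additively and let $a_i\in W$ be the class of $\alpha_i$. Since $a_{i+g}=-a_i$, the vectors $a_1,\dots,a_g$ span $W$. If $a_i=0$, then $\alpha_i^k=q^d$ for some integers $k>0$ and $d$, and absolute values give $k=2d$. Hence $\delta\geq1$ unless $A$ is supersingular. In particular, $\delta\geq1$ when $A$ is absolutely simple and $g\geq2$.

For completeness we recall the well-known link with the Tate conjecture (see \cite{LZ}).

\begin{lemma}\label{L:tate}
If $\delta=g$, then every power $A^n$ satisfies the Tate conjecture.
\end{lemma}
\begin{proof}
Over $\overline{\QQ}_\ell$, the cohomology of $A^n$ is the exterior algebra on Frobenius eigenvectors $x_{i,k}$ ($1\leq i\leq 2g$, $1\leq k\leq n$), where $x_{i,k}$ has eigenvalue $\alpha_i$. The Tate classes of codimension $d$ are spanned by the monomials with eigenvalue $q^d$. If such a monomial has $e_i$ factors with first index $i$, then $\sum_{i\leq g}(e_i-e_{i+g})a_i=0$, so $e_i=e_{i+g}$ for all $i\le g$. Up to sign, the monomial is therefore a product of classes $x_{i,k}x_{i+g,l}$. These have eigenvalue $q$, so they are combinations of divisor classes.
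\end{proof}

\subsection{The Galois action}

As $A$ is simple, $G$ is transitive on the roots of $P$. Suppose that these roots are distinct. Then $G$ acts transitively on $\{1,\dots,g\}$ through $\Gbar$, and its action on $W$ satisfies
\begin{equation}\label{E:action}
h\,a_i=\pm a_{h(i)}\quad(h\in G),\qquad\qquad c\,a_i=(-1)^{c_i}a_i\quad(c\in C),
\end{equation}
where $c_i$ denotes the value of the codeword $c$ at $i$.

\section{The group of Frobenius eigenvalues}

\subsection{The theorem of Lenstra--Zarhin}

Here it is enough to compare a complex absolute value with a $p$-adic one.

\begin{proof}[Proof of Theorem~\ref{T:LZ}]
Suppose that $e_1a_1+\dots+e_ga_g=0$, where the $e_i$ are integers with greatest common divisor $1$, and put $s=e_1+\dots+e_g$. The number $\alpha_1^{e_1}\cdots\alpha_g^{e_g}$ has a positive power in $q^{\ZZ}$ and has absolute value $q^{s/2}$, so each of its valuations equals $s/2$. That is,
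\[
s=\sum_{i=1}^g 2v(\alpha_i)\,e_i\qquad\text{for every valuation }v.
\]
Given $j\leq g$, the transitivity of $G$ lets us choose $v$ with $v(\alpha_j)=v(\alpha_{j+g})=1/2$. The other $v(\alpha_i)$ then have odd denominators, so $s\equiv e_j\pmod 2$. As the $e_j$ are not all even, they are all odd, and so is $s$. Hence $g$ is odd and $e_g\neq0$.

Thus $a_1,\dots,a_g$ are linearly independent if $g$ is even, and $a_1,\dots,a_{g-1}$ are linearly independent in any case.
\end{proof}

\subsection{Eigenspaces of the code}

In this subsection $A$ is not supersingular and the $\alpha_i$ are distinct. Let $m$ be the number of level sets. For a level set $T$, let $W_T$ be the span of the $a_i$ with $i\in T$.

\begin{lemma}\label{L:eigenspaces}
The group $G$ permutes the level sets transitively. Each level set $T$ has $g/m$ elements and satisfies $\delta=m\dim W_T$ and $W_T\neq0$.
\end{lemma}
\begin{proof}
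For $h\in G$ and $c\in C$ we have $c_{h(i)}=(h^{-1}ch)_i$, so $G$ permutes the level sets. It does so transitively because it is transitive on indices. Hence all $T$ have the same size and all $W_T$ have the same dimension. By \eqref{E:action}, $C$ acts on each $W_T$ through a character, and different level sets give different characters. So $W=\bigoplus_TW_T$, and $W\neq0$ by \S\ref{S:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:primitive}]
A nontrivial code has a nonconstant codeword, so $m>1$. The level sets form a $\Gbar$-stable partition, so primitivity forces $m=g$. Lemma~\ref{L:eigenspaces} now gives $\delta=g$, and Lemma~\ref{L:tate} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tankeev}]
Fix a level set $T$ and an index $i\in T$. The stabilizer of $T$ acts transitively on this set of prime size $n=g/m$. By Cauchy's theorem, some $h\in G$ therefore induces an $n$-cycle on $T$. Then $W_T=\QQ[h]\,a_i$ and $h^na_i=\pm a_i$, so $W_T\cong\QQ[X]/(f)$ for a nonconstant divisor $f$ of $X^n\mp1$. The irreducible factors of $X^n\mp1$ over $\QQ$ have degrees $1$ and $n-1$, except that $X^2+1$ is irreducible. So $\dim W_T\in\{1,n-1,n\}$, and we multiply by $m$.
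\end{proof}

\begin{remark}\label{R:repeated}
An absolutely simple $A$ which is not supersingular can have $P=Q^k$ with $Q$ irreducible and $k>1$. The code still makes sense as the subgroup of $G$ preserving every pair $\{\alpha_i,\alpha_{i+g}\}$, and Theorem~\ref{T:tankeev} remains true. Indeed, the proof of Lemma~\ref{L:eigenspaces} applies to the $g/k$ distinct pairs and shows that each level set involves $g/(km)$ of them. If $g/m$ is prime, this number must be $1$, so $\delta=m$.
\end{remark}

\subsection{The theorem of Zarhin}

\subsubsection{Short generators for linear relations}

In the application, the distinguished vector $u_0$ below will come from $q$.

\begin{lemma}\label{L:lattice}
Let $u_0,\dots,u_n\in\ZZ^{r+1}$ span $\QQ^{r+1}$, with $u_0\neq0$, and let $D$ be the largest of the numbers $|\det(u_0,u_{i_1},\dots,u_{i_r})|$. For $x\in\ZZ^n$ write $u(x)=x_1u_1+\dots+x_nu_n$. Then the group
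\[
R=\{x\in\ZZ^n: u(x)\in\ZZ u_0\}
\]
is generated by its elements of weight at most $(r+1)D$.
\end{lemma}
\begin{proof}
Renumber $u_1,\dots,u_n$ so that $|\det(u_0,\dots,u_r)|=D>0$. Then $\Lambda=\ZZ u_0+\dots+\ZZ u_r$ has index $D$ in $\ZZ^{r+1}$, so the group $K=\{x: u(x)\in\Lambda\}$, which contains $R$, has index at most $D$ in $\ZZ^n$. If $x\in K$ has weight greater than $D$, walk from $0$ to $x$ in $\|x\|$ unit steps along the coordinate directions. Two of the first $D+1$ points visited are congruent modulo $K$. The steps between them add up to a vector $z\in K$ with $0<\|z\|\leq D$ and $\|x-z\|<\|x\|$. By induction, $K$ is generated by its elements of weight at most $D$.

For $x\in K$, write $u(x)=y_0u_0+\dots+y_ru_r$ with $y_i\in\ZZ$, and put
\[
\rho(x)=x-(y_1,\dots,y_r,0,\dots,0).
\]
Then $\rho$ is a homomorphism $K\to R$ which is the identity on $R$, so it takes generators of $K$ to generators of $R$. For $1\leq i\leq r$, Cramer's rule and the maximality of $D$ give
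\[
|y_i|=\frac1D\,\Bigl|\sum_{j=1}^n x_j\det(u_0,\dots,u_{i-1},u_j,u_{i+1},\dots,u_r)\Bigr|\leq\|x\|.
\]
Hence $\|\rho(x)\|\leq(r+1)\|x\|$, and the lemma follows.
\end{proof}

\subsubsection{The effective bound}

We now drop the assumption that $A$ is simple.

\begin{proof}[Proof of Theorem~\ref{T:zarhin}]
Consider the homomorphism sending $\gamma\in\Gamma$ to the integer vector $(Nv(\gamma))_v$, where $v$ runs over all valuations. Its kernel is the torsion subgroup of $\Gamma$. Indeed, each $\alpha_i$ divides $q$, so an element of the kernel is a unit. Its complex absolute values are all equal and have product $1$, so they equal $1$. By Kronecker's theorem it is a root of unity.

The image therefore has rank $\delta+1$, so we may discard all but $\delta+1$ suitable coordinates without changing the kernel. Let $u_0,u_1,\dots,u_{2g}\in\ZZ^{\delta+1}$ be the resulting images of $q,\alpha_1,\dots,\alpha_{2g}$. Lemma~\ref{L:lattice} applies with $r=\delta$, and its group $R$ is exactly the group of relations.

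We have $u_0=(N,\dots,N)$, and all entries of the $u_i$ lie in $[0,N]$. In the determinant with columns $u_0,u_{i_1},\dots,u_{i_\delta}$, subtract the top row from the others and expand along the first column. The result is $N$ times a $\delta\times\delta$ determinant with entries in $[-N,N]$. Thus $D\leq\delta!\,N^{\delta+1}$, which proves the first assertion.

Finally, if $A$ is absolutely simple and $g\geq2$, then $\delta\geq1$ by \S\ref{S:rank}. Hence $N^{\delta+1}\leq N^{2\delta}$ and $(\delta+1)!\leq2\delta\cdot\delta^\delta\leq g\delta^{\delta+1}$.
\end{proof}

\end{document}
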